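\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bnu}{\bar\nu}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{A Sharp Threshold for the Latent Dimension of a Spatial Blind Source Separation Model with Many Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the number $q$ of signals in a spatial blind source separation model can be recovered exactly if $q$, the number of variables $p$ and the number of locations $n$ are of the same order. The sources are Gaussian with unknown spectra, and the mixing matrix is arbitrary. We construct an affine invariant estimator that selects its own kernel and asymptotically never overestimates $q$. For conditional autoregressive signals, and for signals that share a covariance function, we find the exact threshold. Above it, the estimator equals $q$ with probability tending to one. Below it, the models with $q$ and $q+1$ signals are contiguous, so that no method is consistent. For weak signals with arbitrary spectra, the minimax threshold on the sum of squared spatial correlations is $\{q^{1/3}+(p-q)^{1/3}\}^3$ to first order.
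\end{abstract}

\section{Introduction}

Geochemical and environmental surveys record many variables at each of many sites. Spatial blind source separation (SBSS) \cite{NOFR,BGNRV} describes such data as a linear mixture of independent random fields. Some of these fields are white noise and can be dropped before modeling or prediction, so the analyst needs to know the number $q$ of the remaining ones, the signals.

Muehlmann, Bachoc, Nordhausen and Yi \cite{MBNY}, building on \cite{VN}, give a test and a consistent estimator of $q$ for a fixed number $p$ of variables. Zhang, Hao and Yao \cite{ZHY} estimate the mixing matrix when $p=o(n)$. These results do not say how much spatial dependence is needed to count the signals, or which kernel should be used. Both questions matter when signals are numerous. In the moss data of \cite{MBNY}, with $n=594$ and $p=30$, the estimate of $q$ ranges from 14 to 18, depending on the kernels and on the test.

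In this paper we study both questions when $q$, $p$ and $n$ grow proportionally. The answer is simplest when all signals have the same covariance matrix $K$ at the $n$ sites. Put $D_t=K(K+tI)^{-1}$. Then, apart from the boundary case, $q$ can be determined if and only if, in the limit,
\begin{equation}\label{eq:intro}
\tr(D_t^2)-q>\frac{(\tr D_t-q)^2}{n-p}\qquad\text{for some }t>0 .
\end{equation}
Our main result, Proposition \ref{prop:main}, gives the corresponding threshold for conditional autoregressive signals of different strengths. The negative half applies to all procedures, even those that know the covariances. The positive half is achieved by one estimator, which knows neither the signal spectra nor the best kernel.

For independent observations, counting a proportional number of signals by a gap in the sample spectrum was proposed by Silverstein and Combettes \cite{SC} and justified by Bai and Silverstein \cite{BS}. Sharp contiguity results for finitely many spikes are given in \cite{OMH,JO}, and Dobriban \cite{Do} optimizes over linear spectral statistics for a general bulk. For time series, \cite{LWY} locates the transition of a particular autocovariance statistic with finitely many factors. The SBSS problem differs in that the observations are dependent and the lag-zero covariance is uninformative. Moreover, the null hypothesis already contains of order $n$ signals in unknown directions, so its likelihood is not explicit.

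We therefore do not compute likelihood ratios. We reveal a small amount of side information, chosen so that the sufficient statistic acquires an independent Gaussian component, and we then couple two Dyson Brownian motions. This coupling is due to \cite{BEYY}, and its analysis by a Nash inequality follows an idea of \cite{EY}. The spectral estimates rest on \cite{BBH,Le,Bi}.

Section \ref{sec:setup} presents the model and the estimator. The results are stated in Section \ref{sec:theory} and discussed in Section \ref{sec:concl}. All proofs are in the appendix.

\section{Setup and Model}\label{sec:setup}

The data at the sites $\mathbf s_1,\dots,\mathbf s_n$ form the $n\times p$ matrix
\[
X=Z\Omega^T ,
\]
where $\Omega$ is an unknown invertible matrix. The columns $z_1,\dots,z_p$ of $Z$ are independent centered Gaussian vectors. Their covariance matrices are diagonal in a common known orthonormal basis $U$:
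\[
\mathrm{Cov}(z_a)=U\diag\{k_a(\xi_1),\dots,k_a(\xi_n)\}U^T .
\]
We call $k_a$ the spectrum of $z_a$. The last $p-q$ sources are white noise, that is, $k_a=1$ for $a>q$. The scale of a source can be absorbed in $\Omega$. All quantities may depend on $n$.

On a periodic grid, $U$ is the real Fourier basis, the $\xi_i$ are frequencies, and the sources are stationary fields with spectral densities $k_a$. For irregular sites, $U$ and the $\xi_i$ are the eigenvectors and eigenvalues of a symmetric matrix $F$, and the covariance matrices are functions of $F$. If $F$ is the matrix of a ring kernel, this covers conditional and simultaneous autoregressions. If $F$ is a covariance matrix, it covers fields with a common covariance function and individual nugget effects.

\begin{condition}\label{c1}
$p/n\to\gamma\in(0,1)$ and $q/n\to\rho\in(0,\gamma)$. We write $\sigma=\gamma-\rho$.
\end{condition}

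\begin{condition}\label{c2}
The $\xi_i$ lie in a fixed compact connected metric space $\Xi$, and $n^{-1}\sum_i\delta_{\xi_i}$ converges weakly to a measure $H$ with support $\Xi$.
\end{condition}

\begin{condition}\label{c3}
The spectra $k_1,\dots,k_q$ lie in a fixed compact set $\cK\subset C(\Xi)$ of strictly positive nonconstant functions, and $n^{-1}\sum_{a\le q}\delta_{k_a}$ converges weakly to a measure $\nu$ with support $\cK$.
\end{condition}

Thus $\nu$ has mass $\rho$. We put $\bnu=\nu+\sigma\delta_1$, where $1$ is the constant function, and $\langle k,w\rangle=\int kw\,dH$.

For a kernel $b\in C(\Xi)$, the sample local covariance matrix and its whitened version are
\[
\widehat M(b)=\frac1n X^TU\diag\{b(\xi_i)\}U^TX,\qquad
\widehat D(b)=\widehat M(1)^{-1/2}\widehat M(b)\widehat M(1)^{-1/2}.
\]
Let $N(b)$ be the number of positive eigenvalues of $\widehat D(b)$. Let $N^+(b)$ be the same number after one simulated column of standard Gaussian white noise has been appended to $X$. Augmenting the data with noise is an idea taken from \cite{LL}.

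Fix a dense sequence $b_1,b_2,\dots$ in $C(\Xi)$ and an integer $m$. We \emph{accept} $b_j$ if $\widehat D(b_j)$ has no eigenvalue in $[-1/m,1/m]$ and $N^+(b_j)=N(b_j)$. Our estimator is
\[
\hat q_m=\max\{N(b_j): j\le m,\ b_j\text{ is accepted}\},
\]
with $\max\emptyset=0$. It depends on $X$ only through its column space, so its distribution does not depend on $\Omega$.

\section{Theory and Methodology}\label{sec:theory}

\subsection{Estimation of the Number of Signal Components}

We say that $w\in C(\Xi)$ is \emph{separating} if it has the following three properties, in which $g(k)=-1/\langle k,w\rangle$.
\begin{itemize}
\item[(S1)] $\langle 1,w\rangle<0<\langle k,w\rangle$ for all $k\in\cK$.
\item[(S2)] There is a positive continuous function $V$ on $\cK\cup\{1\}$ with $\cL V<V$, where
\[
(\cL V)(k)=g(k)^2\int\langle kk',w^2\rangle V(k')\,\bnu(dk').
\]
\item[(S3)] $1+w(\xi)\int k(\xi)g(k)\,\bnu(dk)>0$ for all $\xi\in\Xi$.
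\end{itemize}

\begin{proposition}\label{prop:est}
Assume Conditions \ref{c1}--\ref{c3}.
\begin{itemize}
\item[(i)] For every $m$, $\Prob(\hat q_m\le q)\to1$.
\item[(ii)] If a separating function exists, then $\Prob(\hat q_m=q)\to1$ for every sufficiently large $m$.
\end{itemize}
\end{proposition}

Hence the test that rejects ``there are at most $r$ signals'' when $\hat q_m>r$ has asymptotic size zero. In case (ii), it detects a single signal in excess of $r$.

\subsection{The Exact Threshold}

Let $f\in C(\Xi)$ be nonconstant, with range $[f_-,f_+]$. For $\alpha>f_+$ put $k_\alpha=1/(\alpha-f)$. A source with spectrum $k_\alpha$ has precision matrix $\alpha I-F$, where $F=U\diag\{f(\xi_i)\}U^T$. It is a conditional autoregression \cite{Be}, and it approaches white noise as $\alpha$ increases.

\begin{condition}\label{c4}
$\cK=\{k_\alpha:\alpha\in S\}$ for a compact set $S\subset(f_+,\infty)$. Viewing $\nu$ as a measure on $S$, we have $\int(x-\alpha)^{-2}\nu(d\alpha)=\infty$ for every $x\in S$.
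\end{condition}

The last requirement holds if $S$ is finite, or if $S$ is a finite union of intervals on which $\nu$ has a density bounded below. Let $\alpha_+=\max S$, and for $\omega>\alpha_+$ define
\begin{equation}\label{eq:h}
y(\omega)=\int\frac{dH}{\omega-f}-\int\frac{\nu(d\alpha)}{\omega-\alpha},\qquad
h(\omega)=-y'(\omega)-\frac{y(\omega)^2}{1-\gamma}.
\end{equation}

\begin{proposition}\label{prop:main}
Assume Conditions \ref{c1}--\ref{c4}.
\begin{itemize}
\item[(i)] If $h(\omega)>0$ for some $\omega>\alpha_+$, then $\Prob(\hat q_m=q)\to1$ for every sufficiently large $m$.
\item[(ii)] Suppose that $h(\omega)<0$ for all $\omega>\alpha_+$. Consider also the model in which $z_{q+1}$ is a further signal, with spectrum $k_{\alpha_+}$. There are distributions of $\Omega$, one for each model and supported on matrices with bounded condition number, under which the two laws of $X$ are mutually contiguous.
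\end{itemize}
\end{proposition}

In case (ii), no estimator of the dimension is consistent in both models uniformly in $\Omega$. This is so even if the estimator knows $f$ and $\alpha_1,\dots,\alpha_q$, knows that the dimension is $q$ or $q+1$, and is not invariant.

\begin{corollary}\label{cor:common}
Assume Conditions \ref{c1}--\ref{c3} with $\cK=\{k\}$, and put $d_t=k/(k+t)$. Conclusion (i) of Proposition \ref{prop:main} holds if
\[
\int d_t^2\,dH-\rho>\frac{(\int d_t\,dH-\rho)^2}{1-\gamma}
\]
for some $t>0$. Conclusion (ii) holds if the reverse strict inequality holds for all $t>0$.
\end{corollary}

This is the criterion \eqref{eq:intro}.

\begin{remark}
The proof of (i) identifies an optimal kernel. If $h(\omega)>0$, then with probability tending to one $\widehat D(f)$ has a spectral gap at $\omega-(1-\gamma)/y(\omega)$, with exactly $q$ eigenvalues above it. For a common covariance matrix $K$, the kernel matrix is thus $I-K^{-1}$. Weights of the same form are optimal in spectral methods for phase retrieval \cite{LAL}.
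\end{remark}

\begin{remark}
The proof of (ii) uses Condition \ref{c2} only through the convergence of the empirical distribution of the $f(\xi_i)$ to a nondegenerate limit. The negative half of Corollary \ref{cor:common} therefore applies to arbitrary sites and any covariance function, provided the eigenvalues of $K$ are bounded away from $0$ and $\infty$ and have such a limit.
\end{remark}

\subsection{Weak Signals with Arbitrary Spectra}

We now drop Condition \ref{c4} and normalize the spectra so that $\int k\,dH=1$. Define
\[
\tau=\min_{k\in\overline{\mathrm{conv}}\,\cK}\int(k-1)^2dH,\qquad
\tau_c=(\rho^{1/3}+\sigma^{1/3})^3 .
\]
A normalized linear combination of the signals has its spectrum in the convex hull of $\cK$. For stationary fields, $n\tau$ is thus asymptotically the sum of the squared correlations, over ordered pairs of distinct sites, of the weakest such combination.

\begin{corollary}\label{cor:weak}
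Assume Conditions \ref{c1}--\ref{c3}, and that $|k-1|\le\eta<1$ for all $k\in\cK$.
\begin{itemize}
\item[(i)] If $\tau>(1+\eta)^3\tau_c$, then $\Prob(\hat q_m=q)\to1$ for every sufficiently large $m$.
\item[(ii)] If $\cK=\{k\}$ and $\tau<(1-\eta)^2\tau_c$, then conclusion (ii) of Proposition \ref{prop:main} holds.
\end{itemize}
\end{corollary}

Up to a factor $1+O(\eta)$, the minimax threshold for $n\tau$ over arbitrary spectra is therefore $\{q^{1/3}+(p-q)^{1/3}\}^3$. It is close to $p$ when signals are rare, and equals $4p$ when they make up half of the components. A cubic expression of the same type governs spectrum splitting in \cite{SC}.

\subsection{Spectra That Cannot Be Distinguished}

The negative results rest on the following proposition. A GOE matrix of size $p$ is a symmetric matrix with density proportional to $\exp(-p\tr W^2/4)$, and $\|\cdot\|_*$ is the nuclear norm.

\begin{proposition}\label{prop:dbm}
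Let $A,A'$ be random symmetric $p\times p$ matrices with $\|A-A'\|_*=O_p(1)$, let $W$ be an independent GOE matrix, and let $t_p\to t_*>0$. Assume that the empirical spectral distribution of $A$ converges in probability to a nonrandom law $\mu$. Assume also that there are finitely many disjoint compact intervals $I_j$ such that:
\begin{itemize}
\item[(a)] $\int(u-x)^{-2}\mu(dx)>1/t_*$ for all $u\in\bigcup_jI_j$;
\item[(b)] with probability tending to one, all eigenvalues of $A$ and $A'$ lie in $\bigcup_jI_j$, and each $I_j$ contains equally many of both.
\end{itemize}
Then the laws of the ordered eigenvalues of $A+\sqrt{t_p}\,W$ and $A'+\sqrt{t_p}\,W$ are mutually contiguous.
\end{proposition}

\section{Concluding Remarks}\label{sec:concl}

For autoregressive signals, the latent dimension can be determined exactly when one local covariance matrix, with the right kernel, has a spectral gap between signal and noise. Using further kernels, or any other statistic, does not lower the threshold. Not knowing the kernel does not raise it.

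Several cases remain open. We do not treat the boundary case of Proposition \ref{prop:main}, non-Gaussian sources, or an unknown mean. The estimator requires covariance matrices with a common eigenbasis. For strong signals outside a single autoregressive family, Proposition \ref{prop:est} gives a sufficient condition, and we do not claim that it is necessary.

\appendix

\section{Counting Eigenvalues}

Throughout, $c$ and $C$ are positive constants that do not depend on $n$, and ``w.h.p.'' means with probability tending to one. The inertia of a symmetric matrix is its number of positive and of negative eigenvalues.

Let $G=\sum_r\varepsilon_rA_r$, with $\varepsilon_r$ independent standard Gaussian, be a symmetric $d\times d$ matrix whose entries on and above the diagonal are independent with variances at most $C/d$. Let $G_{\rm free}=\sum_rA_r\otimes s_r$, where the $s_r$ are free semicircular variables. We use the following case of \cite[Theorem 2.1]{BBH}. For $d$ large and any symmetric $A_0$, with probability at least $1-e^{-\log^2d}$, the spectrum of $A_0+G$ lies within $d^{-1/5}$ of that of $A_0\otimes1+G_{\rm free}$. In particular $\|G\|\le C$ w.h.p.

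The first lemma combines this with a factorization in the manner of \cite{Le}.

\begin{lemma}\label{lem:fock}
Put $\mathcal S(Y)=\E(GYG)$. Let $R$ be symmetric and invertible with $\|R\|\le C$, and put $\Gamma(Y)=\mathcal S(RYR)$. Suppose that $\|\Gamma^j(I)\|\le C(1-\kappa)^j$ for all $j$, where $\kappa\ge(\log d)^{-6}$. Then w.h.p., uniformly in $R$, the matrix $R^{-1}+\mathcal S(R)+G$ has the inertia of $R$ and no eigenvalue in $[-c\kappa^2,c\kappa^2]$.
\end{lemma}

\subsection*{\small\emph{Proof of Lemma \ref{lem:fock}}}
Realize $s_r=l_r+l_r^*$ on Fock space, where $l_r^*l_{r'}=I(r=r')$. Put $T=\sum_rRA_r\otimes l_r$. For $s\in[0,1]$,
\[
\{R^{-1}+s^2\mathcal S(R)\}\otimes1+sG_{\rm free}=(1+sT)^*(R^{-1}\otimes1)(1+sT).
\]
Since $(T^j)^*T^j=\Gamma^j(I)\otimes1$, we have $\|(1+sT)^{-1}\|\le C/\kappa$. So the left side has no spectrum within $c\kappa^2$ of $0$. Apply the cited theorem for $s$ in a grid of mesh $d^{-1/5}$, and interpolate using $\|G\|\le C$. W.h.p., $R^{-1}+s^2\mathcal S(R)+sG$ has no eigenvalue within $c\kappa^2/2$ of $0$ for any $s\in[0,1]$. Its inertia is then constant in $s$. \qed

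\medskip
We next consider a class of matrices that appears in both halves of the argument. Let $\Xi$ and $\Theta$ be compact metric spaces with finite measures $H$ and $\bnu$ of full support. Let $b(\xi)$, $d(\theta)$ and $k_\theta(\xi)>0$ be continuous. Take arrays of points with $n^{-1}\sum_i\delta_{\xi_i}\to H$ and $n^{-1}\sum_a\delta_{\theta_a}\to\bnu$. If $Z$ has independent entries $Z_{ia}\sim N(0,k_{\theta_a}(\xi_i))$, we call
\[
A=n^{-1}Z^T\diag\{b(\xi_i)\}Z+\diag\{d(\theta_a)\}
\]
a \emph{profile matrix}. It satisfies $\|A\|\le C$ w.h.p. Given a number $u$ and a function $g$ on $\Theta$, put
\begin{equation}\label{eq:QwJ}
Q=1-b\int k_\theta\, g(\theta)\,d\bnu,\qquad w=\frac bQ,\qquad J(\theta)=u-d(\theta)-\langle k_\theta,w\rangle,
\end{equation}
and define $\cL$ as in (S2). For real $u$, a real continuous $g$ is a \emph{stable solution at $u$} if $Q>0$, $gJ=1$, and $\cL V<V$ for some positive continuous $V$. This is the usual stability notion for the Dyson equation; see \cite{AEK}.

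\begin{lemma}\label{lem:count}
If $g$ is a stable solution at $u$, there is $\epsilon>0$ such that w.h.p.\ $A$ has no eigenvalue in $[u-\epsilon,u+\epsilon]$ and exactly $\#\{a:g(\theta_a)<0\}$ eigenvalues above $u$.
\end{lemma}

\subsection*{\small\emph{Proof of Lemma \ref{lem:count}}}
Write $b_i=b(\xi_i)$, $k_{ia}=k_{\theta_a}(\xi_i)$ and $g_a=g(\theta_a)$. Let $e_i=\pm1$ satisfy $b_i=e_i|b_i|$. Put $\tilde Z=n^{-1/2}\diag(|b_i|^{1/2})Z$ and $Q_i=1-b_in^{-1}\sum_ak_{ia}g_a$, so that $Q_i=Q(\xi_i)+o(1)$ uniformly. We use Lemma \ref{lem:fock} with
\[
G=\begin{pmatrix}0&\tilde Z\\ \tilde Z^T&0\end{pmatrix},\qquad
R=\begin{pmatrix}\diag(e_i/Q_i)&0\\0&\diag(g_a)\end{pmatrix}.
\]
The map $\Gamma$ preserves diagonal matrices and exchanges the two blocks. On the second block,
\[
(\Gamma^2Y)_a=n^{-2}\sum_{i,a'}k_{ia}(b_i/Q_i)^2k_{ia'}g_{a'}^2Y_{a'}.
\]
For $Y_a=V(\theta_a)/g_a^2$, this equals $(\cL V)(\theta_a)/g_a^2+o(1)\le(1-c)Y_a$. As $\Gamma$ is a positive map, the hypothesis of Lemma \ref{lem:fock} holds with a constant $\kappa$.

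By \eqref{eq:QwJ}, $R^{-1}+\mathcal S(R)$ is diagonal with entries $e_i$ and $u-d(\theta_a)+o(1)$. Up to $o(1)$ in norm, $R^{-1}+\mathcal S(R)+G$ is therefore a block matrix with upper left block $\diag(e_i)$ and Schur complement $u-A$. Since $Q_i>0$, additivity of inertia shows that $u-A$ has the inertia of $\diag(g_a)$. Its inverse is a block of the inverse of the whole matrix, and so is bounded. \qed

\medskip
The third lemma goes in the opposite direction.

\begin{lemma}\label{lem:conv}
Every subsequence has a further subsequence along which $n^{-1}\sum_j\delta_{\lambda_j(A)}$ converges in probability to a nonrandom measure $\mu=\int\mu_\theta\,d\bnu$, where the $\mu_\theta$ are probability measures with the following properties. Suppose that $\mathcal I(u)=\int(u-x)^{-2}\mu(dx)$ is finite, and put $g(\theta)=\int(u-x)^{-1}\mu_\theta(dx)$.
\begin{itemize}
\item[(a)] $g\in L^2(\bnu)$, and $\int w^2dH\le C$ with $C$ independent of $u$.
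\item[(b)] If $Q>0$, then $gJ=1$ almost everywhere.
\item[(c)] If in addition $J$ has no zero, then $g=1/J$ is a stable solution at $u$. One can take $V=g^2+\cL V$, with $\int V\,d\bnu=\mathcal I(u)$.
\end{itemize}
\end{lemma}

\subsection*{\small\emph{Proof of Lemma \ref{lem:conv}}}
We first derive the limiting equation by the standard method of \cite{SB}. Let $\im z>0$, $\mathcal G=(z-A)^{-1}$, and $P=\diag\{\varphi(\theta_a)\}$ with $\varphi$ continuous. Deleting the $i$th row $x_i$ of $Z$ changes $\mathcal G$ into a matrix $\mathcal G_i$, and $\mathcal G-\mathcal G_i$ has rank at most one. By the Efron--Stein inequality, $n^{-1}\tr P\mathcal G$ has variance $O(1/n)$. Let $v_j$ be orthonormal eigenvectors of $A$. Along a subsequence, the measures $n^{-1}\sum_{a,j}v_j(a)^2\delta_{(\theta_a,\lambda_j)}$ then converge in probability to some $\bnu(d\theta)\mu_\theta(dx)$. Put $g_z(\theta)=\int(z-x)^{-1}\mu_\theta(dx)$.

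The Sherman--Morrison formula gives
\[
\frac1n\tr\big[P(z-\diag\{d(\theta_a)\})\mathcal G\big]=\frac1n\tr P+\frac1n\sum_i\frac{b_i\,x_i^T\mathcal G_iPx_i/n}{1-b_i\,x_i^T\mathcal G_ix_i/n}.
\]
The reciprocal of the denominator is $1+b_ix_i^T\mathcal Gx_i/n$, which has bounded moments. Also $x_i^T\mathcal G_iPx_i/n-\int k_\theta(\xi_i)\varphi g_z\,d\bnu\to0$ in probability, uniformly in $i$. Since $\varphi$ is arbitrary, $g_zJ_z=1$ almost everywhere, where $Q_z,w_z,J_z$ are given by \eqref{eq:QwJ} with $(z,g_z)$ in place of $(u,g)$.

Let $V_z=-\im g_z/\im z=\int|z-x|^{-2}\mu_\theta(dx)$. Taking imaginary parts in $J_z=1/g_z$ gives
\begin{equation}\label{eq:ward}
V_z(\theta)=|g_z(\theta)|^2\Big\{1+\int\langle k_\theta k_{\theta'},|w_z|^2\rangle V_z(\theta')\,\bnu(d\theta')\Big\}.
\end{equation}
Integrating over $\theta$ and using $k_\theta\ge c$, we get $\|g_z\|_{L^2(\bnu)}\|w_z\|_{L^2(H)}\le C$. If $\|g_z\|_{L^2(\bnu)}$ is smaller than a suitable constant, then $|Q_z|\ge1/2$ and $w_z$ is bounded. Hence $\|w_z\|_{L^2(H)}\le C$ for all $z$.

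Now let $z=u+i\epsilon$ with $\epsilon\downarrow0$. As $\mathcal I(u)<\infty$, we have $g_z\to g$ in $L^2(\bnu)$, and so $Q_z\to Q$ uniformly. Fatou's lemma gives (a). If $Q>0$, then $w_z$ and $J_z$ converge uniformly, which gives (b). If $J$ has no zero, then $1/J_z$ converges uniformly too, and (c) follows from \eqref{eq:ward} by monotone convergence of $V_z$. \qed

\section{Proofs of Consistency}

\subsection*{\small\emph{Proof of Proposition \ref{prop:est}}}
By invariance, take $\Omega=I$. Then $\widehat M(b)$ is a profile matrix with $\Theta=\cK\cup\{1\}$ and $d=0$. So is its augmented version, with the same limiting measures.

W.h.p.\ the eigenvalues of $\widehat M(1)$, augmented or not, lie in $[c,C]$. For the lower bound, $\Prob(|Zv|^2\le\epsilon n)\le(C\epsilon)^{n/2}$ for each unit vector $v$; take a union bound over a net of size $(C/\epsilon)^{(p+1)/2}$ and use $\gamma<1$. Hence $\widehat D(b)$ and $\widehat M(b)$ have the same inertia, and their smallest singular values are comparable.

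(ii) Let $w$ be separating. Put $\Sigma=\int k\,g(k)\,d\bnu$ and $b=w/(1+w\Sigma)$. Then $Q=1/(1+w\Sigma)>0$ and $b/Q=w$, so $g$ is a stable solution at $0$. By Lemma \ref{lem:count} and (S1), w.h.p.\ $N(b)=N^+(b)=q$, and neither whitened matrix has an eigenvalue in some fixed interval $[-2\epsilon,2\epsilon]$. Choose $j$ with $\|b_j-b\|_\infty<\epsilon$. Then $\|\widehat D(b_j)-\widehat D(b)\|<\epsilon$, and likewise after augmentation. So for $m\ge\max(j,1/\epsilon)$, w.h.p.\ $b_j$ is accepted and $N(b_j)=q$. Part (i) completes the proof.

(i) Fix $b=b_j$. If $b$ has no zero, it has constant sign, so either $N(b)=0$ or $N^+(b)=N(b)+1$. Assume then that $b$ has a zero. Suppose that, along a subsequence, the probability that $b$ is accepted and $N(b)>q$ stays bounded away from $0$. Pass to a further subsequence as in Lemma \ref{lem:conv}. Acceptance forces a gap in the spectrum of $\widehat M(b)$, so $\mu([-2\epsilon,2\epsilon])=0$ for some $\epsilon>0$.

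For $|u|\le\epsilon$, write $Q(\xi;u)$ for the function in \eqref{eq:QwJ}. It is continuous in $\xi$ and smooth in $u$. Suppose that $Q(\xi_0;0)=0$. Then $b(\xi_0)\ne0$, and
\[
\partial_uQ(\xi_0;u)=b(\xi_0)\iint k_\theta(\xi_0)(u-x)^{-2}\mu_\theta(dx)\,d\bnu\ne0 .
\]
Thus $Q(\xi;\cdot)$ changes sign in $(-\epsilon,\epsilon)$ for all $\xi$ near $\xi_0$, a set of positive $H$-measure. It follows that $\int_{-\epsilon}^{\epsilon}\int w^2\,dH\,du=\infty$, contrary to Lemma \ref{lem:conv}(a).

So $Q(\cdot;0)$ has no zero. It equals $1$ where $b=0$, and $\Xi$ is connected, so it is positive. Next, $|g|\le1/\epsilon$ almost everywhere, so $|J|\ge\epsilon$ on $\Theta$ by continuity. Hence $g$ is a stable solution at $0$. By Lemma \ref{lem:count}, w.h.p.
\[
N(b)=\#\{a:g(k_a)<0\},\qquad N^+(b)=N(b)+I(g(1)<0).
\]
Acceptance therefore implies $g(1)>0$, and then $N(b)\le q$. This is a contradiction. \qed

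\subsection*{\small\emph{Proof of Proposition \ref{prop:main}(i)}}
We construct a separating function. Let $h(\omega_0)>0$ and put $s=1-\gamma$. Because $f\le f_+<\alpha$, we have $-y'(\omega)\le y(\omega)/(\omega-f_+)$. Thus $0<y(\omega_0)<s/(\omega_0-f_+)$, and $\lambda=\omega_0-s/y(\omega_0)$ satisfies $\lambda<f_+$. Define
\[
\Phi(\omega)=(\omega-\lambda)y(\omega)-s=\sigma+\int\frac{f-\lambda}{\omega-f}\,dH-\int\frac{\alpha-\lambda}{\omega-\alpha}\,d\nu .
\]
Then $\Phi(\omega_0)=0$, $\Phi'(\omega_0)=-s\,h(\omega_0)/y(\omega_0)<0$ and $\Phi(\infty)=\sigma$.

\emph{Step 1: factorization of $\Phi$.} Suppose first that $\nu$ has finitely many atoms $o_1<\dots<o_r$. Since $\Phi\to-\infty$ to the right of each atom and $\Phi\to+\infty$ to its left, $\Phi$ has zeros $\zeta_j\in(o_j,o_{j+1})$ for $j<r$, $\zeta_r\in(o_r,\omega_0)$ and $\zeta_*\in(\omega_0,C)$. Put
\[
Q(x)=\kappa(\zeta_*-x)\prod_{j=1}^r\frac{x-\zeta_j}{x-o_j},
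\]
with $\kappa>0$ chosen so that $Q(\lambda)=1$. For $x\le f_+$, interlacing shows that the product lies between $1$ and $(\omega_0-x)/(o_1-x)$. So $\kappa$, and $Q$ on $[f_-,f_+]$, lie between two positive constants that do not depend on $r$. Define
\[
w=\frac{f-\lambda}{Q(f)},\qquad \bar w=\langle1,w\rangle,\qquad P(\omega)=\langle k_\omega,w\rangle .
\]
The function $\Phi/Q-P$ is analytic off $[f_-,f_+]$. It extends analytically across this interval, because $\{1/Q(\omega)-1/Q(f)\}/(\omega-f)$ does. It vanishes at infinity, so $\Phi=QP$. Comparing the two sides at infinity and at the poles $o_j$ gives $\bar w=-\sigma/\kappa$ and
\begin{equation}\label{eq:Q}
Q(x)=1+(x-\lambda)\Big\{\frac{\sigma}{\bar w}+\int\frac{\nu(d\alpha)}{P(\alpha)(\alpha-x)}\Big\}.
\end{equation}
We have $Q(\omega_0)>0$, so $P(\omega_0)=0$. Since $(\omega-\lambda)P(\omega)=\bar w+\langle k_\omega,(f-\lambda)w\rangle$, it follows that
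\begin{equation}\label{eq:P}
-\bar w=\langle k_{\omega_0},(f-\lambda)w\rangle,\qquad
(\omega-\lambda)P(\omega)=(\omega_0-\omega)\langle k_\omega k_{\omega_0},(f-\lambda)w\rangle .
\end{equation}
As $(f-\lambda)w\ge0$ and $\bar w\le-c$, we get $P\ge c$ on $S$. From $\Phi'(\omega_0)=Q(\omega_0)P'(\omega_0)$ we get $Q(\omega_0)\ge c$.

A general $\nu$ is a weak limit of finitely supported measures on $S$ with mass $\rho$, and the bounds above are uniform along such a sequence. By \eqref{eq:Q}, the functions $Q$ are uniformly Lipschitz on $[f_-,f_+]$. Passing to a subsequence, we obtain $Q$ and $w$ that satisfy \eqref{eq:Q}, \eqref{eq:P} and the same bounds for $\nu$.

\emph{Step 2: $w$ is separating.} Property (S1) is $\bar w<0<P(\alpha)$. By \eqref{eq:Q}, the expression in (S3) equals $1/Q(f)>0$. For (S2), take
\[
V(1)=-\frac1{\bar w},\qquad V(k_\alpha)=\frac{\alpha-\lambda}{(\omega_0-\alpha)P(\alpha)} .
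\]
Equation \eqref{eq:Q} gives $\int kV(k)\,d\bnu=k_{\omega_0}\{Q(f)-Q(\omega_0)\}$. Hence
\[
(\cL V)(k)=g(k)^2\big\{\langle kk_{\omega_0},(f-\lambda)w\rangle-Q(\omega_0)\langle kk_{\omega_0},w^2\rangle\big\}.
\]
By \eqref{eq:P}, the first term contributes exactly $V(k)$, and the second is negative. Proposition \ref{prop:est} now applies. The kernel $b$ used in its proof is $f-\lambda$. \qed

\section{Proofs of Impossibility}

\subsection*{\small\emph{Proof of Proposition \ref{prop:dbm}}}

\emph{Step 1: reductions.} Merge two consecutive intervals whenever the inequality in (a) holds between them. Each component of the complement of $\bigcup_jI_j$ then contains a point $u_*$, which we fix, where the integral in (a) is at most $1/t_*$. This integral is convex off the support of $\mu$, so $\mu(I_j)>0$ for every $j$. By monotone convergence and compactness, there are $\eta>0$ and $0<t_1<t_2<t_*$ such that
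\[
\int\frac{\mu(dx)}{(u-x)^2+\eta^2}>\frac1{t_1}\quad\text{whenever }\mathrm{dist}\big(u,\textstyle\bigcup_jI_j\big)\le\eta .
\]
W.h.p.\ the same holds for the spectral distributions $\mu_A$ and $\mu_{A'}$, and their integrals at the points $u_*$ are at most $1/t_2-c$. We condition on $A,A'$ having these properties, property (b), and $\|A-A'\|_*\le L$. Let $\mathcal B_j$ be the set of ranks of the eigenvalues in $I_j$. It is the same for $A$ and $A'$, and we may assume $|\mathcal B_j|\ge c_0p$.

\emph{Step 2: the limiting density.} Fix $t\in[t_1,t_2]$. Let $g_A(z)=\int(z-x)^{-1}\mu_A(dx)$ and $\phi(u)=\int(u-x)^{-2}\mu_A(dx)$. Let $\mu_t$ be the free convolution of $\mu_A$ with the semicircle law of variance $t$, and $g_t$ its Stieltjes transform. Define
\[
v(u)=\inf\Big\{v\ge0:\int\frac{\mu_A(dx)}{(u-x)^2+v^2}\le\frac1t\Big\},\qquad
\psi(u)=u+t\,\mathrm{Re}\,g_A(u+iv(u)).
\]
Biane \cite{Bi} shows that $\psi$ is an increasing homeomorphism of $\R$, that $\mu_t$ has density $v(u)/(\pi t)$ at $\psi(u)$, and that $g_t(\zeta+tg_A(\zeta))=g_A(\zeta)$ whenever $\zeta$ and $\zeta+tg_A(\zeta)$ lie in the upper half-plane. At points of the form $\zeta=u+iv(u)$, the number $\zeta+tg_A(\zeta)$ is real, and the Cauchy--Schwarz inequality gives $t|g_A(\zeta)-g_A(\zeta')|\le|\zeta-\zeta'|$. Hence $\psi$ is $2$-Lipschitz.

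By convexity of $\phi$ in the gaps, the set $\{v>0\}=\{\phi>1/t\}$ consists of one interval $(l_j,r_j)$ around each $I_j$. On the $\eta$-neighborhood of $I_j$ we have $v\ge\eta$. Convexity and the bound at $u_*$ also give
\begin{equation}\label{eq:slope}
\phi(r_j-\ell)\ge1/t+c\ell,\qquad \phi(r_j+\ell)\le1/t-c\ell ,
\end{equation}
the first as long as $r_j-\ell$ lies to the right of $I_j$, and the second for $0\le\ell\le c$. The same holds symmetrically at $l_j$. At distance at least $\eta$ from the spectrum, $\int\{(u-x)^2+v^2\}^{-1}d\mu_A\ge\phi(u)-v^2/\eta^4$. So $v(u)^2\ge c\min(u-l_j,r_j-u)$ on $(l_j,r_j)$. Since $\psi$ is Lipschitz, every subinterval of $[\psi(l_j),\psi(r_j)]$ of length $\ell$ has $\mu_t$-mass at least $c\ell^{3/2}$.

\emph{Step 3: spacing of the eigenvalues.} Let $\lambda_i(t)$ be the ordered eigenvalues of $A+\sqrt tW$. We claim that w.h.p., uniformly in $t\in[t_1,t_2]$,
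\begin{equation}\label{eq:space}
|\lambda_i(t)-\lambda_{i'}(t)|\le C(r/p)^{2/3}\quad\text{if } i,i'\in\mathcal B_j,\ |i-i'|\le r,\ r\ge p(\log p)^{-6}.
\end{equation}
Here uniformity refers to the probability for each fixed $t$.

Put $\ell=(\log p)^{-5}$, and let $u$ be $r_j+\ell$ or $l_j-\ell$. Apply Lemma \ref{lem:fock} with $G=-\sqrt tW$ and $R=(u-A)^{-1}$. Here $\mathcal S(Y)=t(I\tr Y+Y^T)/p$. So $R^{-1}+\mathcal S(R)=\psi(u)-A+O(1/p)$, and $\|\Gamma(I)\|\le1-c\ell$ by \eqref{eq:slope}. Thus $A+\sqrt tW$ has as many eigenvalues below $\psi(u)$ as $A$ has below $u$. The eigenvalues with ranks in $\mathcal B_j$ are therefore exactly those in $[\psi(l_j-\ell),\psi(r_j+\ell)]$. This interval exceeds $[\psi(l_j),\psi(r_j)]$ by at most $2\ell$ on each side.

Next let $\im z=\epsilon=p^{-1/10}$, and let $\bar g=\E\,p^{-1}\tr(z-A-\sqrt tW)^{-1}$. By the Gaussian Poincar\'e inequality, the normalized trace has variance at most $Cp^{-2}\epsilon^{-4}$. Gaussian integration by parts then gives $\bar g=g_A(z-t\bar g)+O(p^{-1}\epsilon^{-4})$. Biane's identity at $\zeta=z-t\bar g$ yields $|\bar g-g_t(z)|\le Cp^{-1}\epsilon^{-6}$. Let $\varphi$ be $1$-Lipschitz and supported in a fixed bounded interval. Smoothing with the Poisson kernel at scale $\epsilon$, and using the Poincar\'e inequality again, we obtain
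\[
\E\Big|p^{-1}\sum_i\varphi(\lambda_i(t))-\int\varphi\,d\mu_t\Big|\le Cp^{-1/11}.
\]
Apply this to the tent functions with endpoints in a grid of mesh $\ell/10$, whose number is polylogarithmic in $p$. By Step 2, w.h.p.\ each subinterval of $[\psi(l_j),\psi(r_j)]$ of length $\ell'\ge\ell$ contains at least $cp\,\ell'^{3/2}$ eigenvalues. This proves \eqref{eq:space}. The same argument applies to $A'$.

\emph{Step 4: coupling.} At time $t_1$, use the same $W$ for both matrices. The eigenvalues are then almost surely simple, and $\Delta=\lambda'-\lambda$ satisfies $\|\Delta\|_1\le L$ by Lidskii's inequality. On $[t_1,t_2]$, let both vectors follow Dyson's equation
\[
d\lambda_i=\sqrt{2/p}\,dB_i+\frac1p\sum_{i'\ne i}\frac{dt}{\lambda_i-\lambda_{i'}}
\]
with the same Brownian motions. This equation has a unique strong solution without collisions, distributed at each time as the eigenvalues of $A+\sqrt tW$, or of $A'+\sqrt tW$ \cite[Section 4.3]{AGZ}. Subtracting the two equations gives
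\[
\dot\Delta_i=-\sum_{i'\ne i}c_{ii'}(\Delta_i-\Delta_{i'}),\qquad
c_{ii'}=\frac1{p(\lambda_i-\lambda_{i'})(\lambda'_i-\lambda'_{i'})}>0 .
\]
So $\|\Delta\|_1$ is nonincreasing, and $Y=p\|\Delta\|_2^2$ satisfies $\dot Y=-p\sum_{i\ne i'}c_{ii'}(\Delta_i-\Delta_{i'})^2\le0$.

Call $t$ good if \eqref{eq:space} holds for both systems. By Fubini's theorem and Markov's inequality, w.h.p.\ the good times have measure at least $(t_2-t_1)/2$. At a good time with $Y\ge8L^2/c_0$, take $r=\lceil p\max\{4L^2/Y,(\log p)^{-6}\}\rceil$. Each $i\in\mathcal B_j$ has at least $r$ neighbors $i'\in\mathcal B_j$ with $0<|i-i'|\le r$. Summing over these pairs,
\[
\sum(\Delta_i-\Delta_{i'})^2\ge r\|\Delta\|_2^2-2\|\Delta\|_1^2\ge\frac{rY}{2p}.
\]
For the same pairs, $c_{ii'}\ge cp^{-1}(r/p)^{-4/3}$. Therefore
\[
\dot Y\le-c(r/p)^{-1/3}Y\le-c'\,Y\min(Y^{1/3},\log^2p).
\]
Initially $Y\le pL^2$. The amount of good time needed to reach a level $Y_0\ge 8L^2/c_0$ is at most $CY_0^{-1/3}+C/\log p$. Hence $Y(t_2)\le Y_0$ w.h.p., for a constant $Y_0$ depending on $L$.

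\emph{Step 5: conclusion.} By orthogonal invariance, the eigenvalues at time $t_p$ can be generated by adding $\sqrt{t_p-t_2}$ times a fresh GOE matrix to $\diag\lambda(t_2)$ and to $\diag\lambda'(t_2)$. Given time $t_2$, the likelihood ratio of these two Gaussian matrices has second moment $\exp[Y(t_2)/\{2(t_p-t_2)\}]$. By the Cauchy--Schwarz inequality, for every Borel set $\mathcal E$,
\[
\Prob\{\lambda'(t_p)\in\mathcal E\}\le\Prob(\|A-A'\|_*>L)+o(1)+C_L\,\Prob\{\lambda(t_p)\in\mathcal E\}^{1/2}.
\]
The same bound holds with the roles exchanged, and $L$ is arbitrary. \qed

\subsection*{\small\emph{Proof of Proposition \ref{prop:main}(ii)}}

\emph{Step 1: least favorable scales.} For $\omega>\alpha_+$ and $f_0\le f_+$, put $e(x)=(x-f_0)/(\omega-x)$ and
\[
\Phi=\int e(f)\,dH-\int e(\alpha)\,d\nu+\sigma,\qquad
\mathcal C=\int e(f)^2dH-\int e(\alpha)^2d\nu-\sigma .
\]
Since $e(x)=(\omega-f_0)/(\omega-x)-1$, we have $\Phi=(\omega-f_0)y(\omega)-(1-\gamma)$ and
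\begin{equation}\label{eq:C}
\mathcal C=(\omega-f_0)^2h(\omega)+\Phi^2/(1-\gamma).
\end{equation}
We claim that for some $f_0\in[f_-,f_+]$, $\mathcal C<0$ for all $\omega>\alpha_+$.

Fix $o$ with $f_+<o<\min S$ and put $r=(\omega-o)^2$. For $a>0$, the function $r/(\sqrt r+a)^2$ is strictly concave, and $r/(\sqrt r-a)^2$ is convex on $r>a^2$. So $r\,\mathcal C$ is strictly concave in $r$. It tends to $-\infty$ at both ends of its domain, at the lower end by Condition \ref{c4}. It therefore has a unique maximizer $\omega(f_0)$, which is continuous in $f_0$.

If the claim fails, then $\mathcal C\ge0$ at $\omega(f_0)$ for every $f_0$. For $f_0=f_-$, we have $0\le e(f)\le e(f_+)\le e(\alpha)$, so
\[
e(f_+)\int e(f)\,dH\ge\int e(f)^2dH\ge\int e(\alpha)^2d\nu\ge e(f_+)\int e(\alpha)\,d\nu ,
\]
and $\Phi>0$. For $f_0=f_+$, we have $-1<e(f)\le0$, so $\int e(f)\,dH\le-\int e(f)^2dH\le-\sigma$, and $\Phi<0$. Hence $\Phi=0$ at $\omega(f_0)$ for some $f_0$. There $h\ge0$ by \eqref{eq:C}, a contradiction.

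Fix $f_0$ as in the claim. Put $b_i=f(\xi_i)-f_0$, and put $\theta_a=1/(\alpha_a-f_0)$ for a signal and $\theta_a=0$ for white noise. The two models differ in whether $\theta_{q+1}$ is $0$ or $\theta_*=1/(\alpha_+-f_0)$. In each model, let $\Omega=O\Lambda$, where $O$ is a Haar orthogonal matrix and $\Lambda$ is diagonal, with entry $(\alpha_a-f_0)^{1/2}$ for a signal and $1$ for white noise. Given $O$, the rows $x_i$ of $U^TX$ are independent, and
\begin{equation}\label{eq:rows}
x_i\sim N\big(0,(I-b_i\Psi)^{-1}\big),\qquad \Psi=O\diag(\theta_a)O^T .
\end{equation}
From now on, $k_\theta(b)=1/(1-\theta b)$, and $H_0$ and $\bnu$ are the limits of $n^{-1}\sum_i\delta_{b_i}$ and $n^{-1}\sum_a\delta_{\theta_a}$. With $x=1/(\omega-f_0)$, the claim reads
\[
\int b^2k_x(b)^2\,dH_0<\int\frac{\bnu(d\theta)}{(x-\theta)^2},\qquad 0\le x\le\theta_* ,
\]
the right side being infinite at the endpoints.

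Let $H$ now denote $H_0$ plus $\epsilon$ times the uniform law on $\Xi=[f_--f_0,f_+-f_0]$, and let $\pi(db)=b^2H(db)+\beta\delta_0(db)$. The right side above is lower semicontinuous in $x$. We can therefore fix $\epsilon,\beta>0$ so small that
\begin{equation}\label{eq:sub}
\int k_x^2\,d\pi<\int\frac{\bnu(d\theta)}{(x-\theta)^2},\qquad 0\le x\le\theta_* .
\end{equation}

\emph{Step 2: side information.} It suffices to prove contiguity for a larger data set. We reveal $\lfloor\epsilon n\rfloor$ further independent rows of the form \eqref{eq:rows}, with $b_i$ equally spaced in $\Xi$. We also reveal
\[
Y=\beta\Psi+\sqrt{\beta p/n}\,W ,
\]
where $W$ is an independent GOE matrix. Relative to the law with $\Psi=0$, the density of all the data is a constant, depending on the $\theta_a$, times
\[
\int\exp\Big\{\frac n2\tr(\Psi T)\Big\}\,dO,\qquad T=\frac1n\sum_ib_ix_ix_i^T+Y .
\]
This depends only on the eigenvalues of $T$, so it suffices to prove contiguity of their laws.

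After conjugation by $O$, the matrix $T$ is distributed as $A+\sqrt{\beta p/n}\,W$. Here $A$ is the profile matrix with the measures $H$ and $\bnu$, the variances $k_\theta(b)$ and $d(\theta)=\beta\theta$, and $\Theta$ is the support of $\bnu$. Let $A$ and $A'$ be the matrices of the two models, built from the same standard Gaussian variables. They differ in one row and one column, so $\|A-A'\|_*=O_p(1)$. Contiguity can be checked along subsequences, so we work along one as in Lemma \ref{lem:conv}.

\emph{Step 3: no gap separates $0$ from $\theta_*$.} Let $\mathcal I(u)\le1/\beta$. We show that there is a stable solution at $u$ with $g(0)g(\theta_*)>0$.

The function $Q$ of Lemma \ref{lem:conv} is Lipschitz on $\Xi$ and $Q(0)=1$. Also $\int_\Xi b^2Q^{-2}db<\infty$, because of the added rows. So $Q>0$. The function $J$ is defined on all of $[0,\max\Theta]$. From $k_x-k_\theta=(x-\theta)bk_\theta k_x$ we obtain
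\begin{equation}\label{eq:J}
J(\theta)-J(x)=(x-\theta)\int\frac{k_\theta k_x}{Q}\,d\pi .
\end{equation}
Thus $J$ is Lipschitz and strictly decreasing. Since $1/J\in L^2(\bnu)$, Condition \ref{c4} and the atom at $0$ show that $J$ has no zero on $\Theta$. By Lemma \ref{lem:conv}(c), $g=1/J$ is a stable solution.

For a function $\varphi$ on $\Theta$, write $\hat\varphi=\int k_\theta\varphi(\theta)\,d\bnu$, and define
\[
(\cL_\beta\varphi)(\theta)=g(\theta)^2\int\frac{k_\theta\hat\varphi}{Q^2}\,d\pi=(\cL\varphi)(\theta)+\beta g(\theta)^2\int\varphi\,d\bnu .
\]
As $V=g^2+\cL V$ and $\beta\int V\,d\bnu\le1$, we have $\cL_\beta V\le V$.

Suppose that $g(0)g(\theta_*)<0$. Then $J(x)=0$ for some $x\in(0,\theta_*)$. The function $\varphi(\theta)=g(\theta)/(x-\theta)$ is positive and continuous on $\Theta$. Put $\kappa=1-\int\varphi\,d\bnu$. The identity $k_\theta/(x-\theta)=k_x\{1/(x-\theta)-bk_\theta\}$ gives $\hat\varphi=k_x(Q-\kappa)$. By \eqref{eq:J},
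\[
\cL_\beta\varphi=\varphi-\kappa\,g^2\int\frac{k_\theta k_x}{Q^2}\,d\pi .
\]
If $\kappa<0$, then $\cL_\beta^j\varphi$ grows geometrically in $j$. This is impossible, since $\varphi\le CV$ and $\cL_\beta V\le V$. So $\kappa\ge0$. Using \eqref{eq:J} once more,
\[
\int\frac{\bnu(d\theta)}{(x-\theta)^2}=\int\varphi(\theta)\frac{J(\theta)}{x-\theta}\,d\bnu=\int\frac{k_x\hat\varphi}{Q}\,d\pi=\int k_x^2\Big(1-\frac\kappa Q\Big)d\pi\le\int k_x^2\,d\pi ,
\]
which contradicts \eqref{eq:sub}.

\emph{Step 4: conclusion.} Choose $C$ so that both spectra lie in $[-C,C]$ w.h.p. The set $\mathcal U=\{u\in[-C,C]:\mathcal I(u)\le1/\beta\}$ is compact. By Step 3 and Lemma \ref{lem:count}, each $u\in\mathcal U$ has an open neighborhood that w.h.p.\ contains no eigenvalue of $A$ or $A'$, and w.h.p.\ the two matrices have equally many eigenvalues above $u$. Remove from $[-C,C]$ finitely many such intervals that cover $\mathcal U$. What remains is a finite union of compact intervals satisfying (b) of Proposition \ref{prop:dbm}, on which $\mathcal I>1/\beta$. This is (a) for the probability measure $\mu/\gamma$ and $t_*=\beta\gamma$. Proposition \ref{prop:dbm} completes the proof. \qed

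\subsection*{\small\emph{Proof of Corollary \ref{cor:common}}}
Take $f=1-1/k$, so that $k=k_\alpha$ with $\alpha=1$ and Condition \ref{c4} holds. For $t=1/(\omega-1)$ we have $d_t=(\omega-1)/(\omega-f)$. Hence
\[
(\omega-1)^2h(\omega)=\int d_t^2\,dH-\rho-\frac{(\int d_t\,dH-\rho)^2}{1-\gamma},
\]
and Proposition \ref{prop:main} applies. \qed

\subsection*{\small\emph{Proof of Corollary \ref{cor:weak}}}
We use the fact that $\tau_c=\min_{0<x<1}\{\rho/(1-x)^2+\sigma/x^2\}$.

(i) Let $x$ attain this minimum, and let $k_*$ attain the minimum that defines $\tau$. By convexity, $\langle k,k_*-1\rangle\ge\tau$ for all $k\in\cK$. Take $w=k_*-1-x\tau$. Then $\langle1,w\rangle=-x\tau$ and $\langle k,w\rangle\ge(1-x)\tau$, which gives (S1). It also gives $\int g^2d\bnu\le\tau_c/\tau^2$ and $\int|g|\,d\bnu\le\tau_c/\tau$. Since $\tau\le\eta$, we have $\langle kk',w^2\rangle\le(1+\eta)^3\tau$, so (S2) holds with $V=g^2$. Finally,
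\[
\Big|w\int kg\,d\bnu\Big|\le2\eta(1+\eta)\tau_c/\tau<1,
\]
which gives (S3). Proposition \ref{prop:est} applies.

(ii) Use \eqref{eq:C} with $f=1-1/k$, $\alpha=1$, $f_0=0$ and $x=1/\omega$. This gives
\[
\omega^4h(\omega)\le\int\frac{(k-1)^2}{\{(1-x)k+x\}^2}\,dH-\frac{\rho}{(1-x)^2}-\frac{\sigma}{x^2}\le\frac{\tau}{(1-\eta)^2}-\tau_c<0 .
\]
Proposition \ref{prop:main}(ii) applies. \qed

\end{document}
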